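\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}[theorem]{Open Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\gf}{{\mathrm{GF}}}
\newcommand{\PG}{{\mathrm{PG}}}
\newcommand{\PRM}{{\mathrm{PRM}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cE}{{\mathcal{E}}}

\begin{document}

\title{The Minimum Distance and the Stopping Distance\\ of Lifted Constacyclic Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q=p^h$. Requiring that a word restrict, on every line of $\PG(m-1,q)$, to a Reed-Solomon codeword of a code with distance $\delta$ defines a constacyclic code which contains a projective Reed-Muller code. The minimum distance of this lifted code was known in general only to lie between about $(\delta-1)q^{m-2}$ and $\delta q^{m-2}$. In this paper, it is proved to be at least $(\delta q+1-\frac{q-1}{p-1})q^{m-3}$ for every $\delta\ge\max\{3,p\}$, with equality for $\delta=p$. For $3\le\delta<p$ it is determined up to a small error term, and exactly if $q=p^2$. The nonexistence of maximal arcs in Desarguesian planes of odd order is a special case. For $\delta=2$ and odd $q$, the stopping distance is proved to be at least $\frac65(q+2)q^{m-3}$. Equivalently, a set without tangents in $\PG(2,q)$ has at least $\frac65(q+2)$ points, which improves the bound $q+\frac14\sqrt{2q}+2$ of Blokhuis, Seress and Wilbrink by a constant factor.
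\end{abstract}

\section{Introduction and motivations}

\subsection{Constacyclic codes and lifted codes}

Let $\lambda\in\gf(q)^*$. A linear code of length $n$ over $\gf(q)$ is \emph{$\lambda$-constacyclic} if it is invariant under the map $(c_0,\ldots,c_{n-1})\mapsto(\lambda c_{n-1},c_0,\ldots,c_{n-2})$. Sun, Ding and Wang \cite{SDW} studied a class of constacyclic codes $\C(q,m,r,\ell)$ modelled on the Reed-Muller codes. They showed that for $r=q-1$ these are projective Reed-Muller codes $\PRM(q,m,\ell)$ up to scalar equivalence.

Fix a representative vector for every point $P$ of $\PG(m-1,q)$. For $2\le\delta\le q$, let $\cL(q,m,\delta)$ be the set of all vectors $(c_P)$ over $\gf(q)$ such that
\begin{equation}\label{eq-check}
\sum_{P\in\ell}c_P\,\psi(P)=0
\end{equation}
for every line $\ell$ and every homogeneous polynomial $\psi$ of degree $\delta-2$. On a single line, (\ref{eq-check}) defines an MDS code with distance $\delta$. The code $\cL(q,m,\delta)$ is constacyclic and contains $\PRM(q,m,q+1-\delta)$. In particular, $\cL(q,m,3)$ is the lift of the Hamming code of length $q+1$ and contains $\C(q,m,q-1,q-2)$. In other notation, these are the lifted projective Reed-Solomon codes of Lavauzelle \cite{Lav}, the projective form of the lifted codes of Guo, Kopparty and Sudan \cite{GKS}.

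\subsection{Motivations and objectives}

Large minimum distance and efficient decoding are the two reasons given in \cite{SDW} for studying codes of this type. A lifted code can be decoded line by line like its Reed-Muller subcode, and its dimension can be far larger. This raises two questions.

\begin{question}\label{q1}
What is the minimum distance of $\cL(q,m,\delta)$?
\end{question}

\begin{question}\label{q2}
How many erasures can always be corrected line by line?
\end{question}

For Question \ref{q1}, the general bounds known to us are
\begin{equation}\label{eq-old}
(\delta-1)\frac{q^{m-1}-1}{q-1}+1\le d(\cL(q,m,\delta))\le\delta q^{m-2}.
\end{equation}
The first counts the lines through a point of the support \cite[Section 6.4]{Lav}. The second comes from the Reed-Muller subcode \cite{Sor}. For $m=3$, equality in the first bound requires a maximal arc. Ball, Blokhuis and Mazzocca \cite{BBM} proved that nontrivial maximal arcs do not exist for odd $q$, and this raises the lower bound by one. We treat $\delta\ge3$ and show that in odd characteristic the distance is close to the upper bound. We also determine it exactly for several infinite families (Theorem \ref{thm-main} and Corollary \ref{cor-exact}).

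For $\delta=2$ the code is cyclic and is the dual of the code of points and lines; see \cite{Adr,BI,CLMT}. Its parity-check matrix is a standard low-density matrix \cite{KLF}, and we study Question \ref{q2} in this case. The iterative decoder repeatedly fills in a line that has exactly one erasure. It fails precisely when the erased positions contain a \emph{set without tangents}, that is, a nonempty set which no line meets in exactly one point. The least size $\sigma(q,m)$ of such a set is the \emph{stopping distance} \cite{KV}. For even $q$, hyperovals give $\sigma(q,3)=q+2$. For odd $q$, the best lower bound known to us is
$$\sigma(q,3)\ge q+\tfrac14\sqrt{2q}+2,$$
proved by Blokhuis, Seress and Wilbrink \cite{BSW} in 1991. We prove $\sigma(q,3)\ge\frac65(q+2)$ (Theorem \ref{thm-stop}).

Both results are obtained by attaching curves in the dual plane to a point set, an idea due to Segre \cite{Seg}. His lemma of tangents was applied to sets without tangents in \cite{BSW}, and to sets with few odd secants in \cite{BC}. Differentiation in the direction of the Frobenius map goes back to St\"ohr and Voloch \cite{SV}. The second curve in Section \ref{sec-curves} was suggested by the proof of Ball and Blokhuis \cite{BB} of the theorem on maximal arcs.

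\subsection{The organisation of this paper}

Section \ref{sec-prel} fixes notation and reduces both questions to the plane. Section \ref{sec-curves} attaches two curves to a codeword. Section \ref{sec-min} deals with the minimum distance and Section \ref{sec-stop} with the stopping distance. Section \ref{sec-end} summarises the results and what remains open.

\section{Preliminaries}\label{sec-prel}

\subsection{Some basic notation}

The following notation is used in all sections.
\begin{itemize}
\item $p$ is a prime, $q=p^h$, and $K$ is the algebraic closure of $\gf(q)$.
\item $m\ge3$ and $2\le\delta\le q$.
\item $r$ is the smallest power of $p$ with $r\ge\delta$, and $s=r-\delta$.
\item A \emph{form} is a homogeneous polynomial.
\end{itemize}

\subsection{Basic properties of the lifted codes}

A codeword may be viewed as a function $f$ on the nonzero vectors with $f(\mu x)=\mu^{2-\delta}f(x)$ for $\mu\in\gf(q)^*$. In this form (\ref{eq-check}) does not depend on the representatives, and the code is invariant under $\mathrm{GL}_m(q)$. Let $\beta$ be a primitive element of $\gf(q^m)$ and $n=(q^m-1)/(q-1)$. With the representatives $1,\beta,\ldots,\beta^{n-1}$, invariance under $f(x)\mapsto f(\beta^{-1}x)$ says that the code is $\beta^{n(\delta-2)}$-constacyclic.

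A form of degree $q-1$ sums to zero over every line, so the code contains $\PRM(q,m,q+1-\delta)$. Any $\delta-1$ points can be separated by forms of degree $\delta-2$. Hence the support of a codeword meets every line in no point or in at least $\delta$ points.

\subsection{Reduction to the plane}

\begin{lemma}\label{lem-reduce}
We have $d(\cL(q,m,\delta))=q^{m-3}d(\cL(q,3,\delta))$ and $\sigma(q,m)=q^{m-3}\sigma(q,3)$.
\end{lemma}

\begin{proof}
Let $f\in\cL(q,3,\delta)$. For $(x,z)\in\gf(q)^3\times\gf(q)^{m-3}$ put $f'(x,z)=f(x)$ if $x\ne0$, and $f'(0,z)=0$. A line disjoint from the subspace $x=0$ projects onto a line of the plane, so (\ref{eq-check}) holds on it. On a line meeting that subspace in one point, the left side of (\ref{eq-check}) is the sum over $\gf(q)$ of a polynomial of degree at most $q-2$, which is zero. Thus $f'$ is a codeword, and its weight is $q^{m-3}$ times that of $f$. The same cone construction applies to sets without tangents. This proves the upper bounds.

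Both properties are inherited by nonempty hyperplane sections. By induction it suffices to prove the following for $m\ge4$: if $S$ has no tangents and every hyperplane meeting $S$ contains at least $D$ of its points, then $|S|\ge qD$.

If every hyperplane meets $S$, this follows by averaging over all hyperplanes. Otherwise $S$ lies in an affine space. The lines through a point of $S$ show that $|S|>q^2$. A uniformly random affine function takes pairwise independent uniform values on $S$. By Chebyshev's inequality it misses a given value with probability less than $q/|S|<1/q$. So some affine function maps $S$ onto $\gf(q)$, and its $q$ level sets contain at least $D$ points of $S$ each.
\end{proof}

\subsection{Curves in the dual plane}

Let $X=(X_1,X_2,X_3)$, $T=(T_1,T_2,T_3)$ and $X^q=(X_1^q,X_2^q,X_3^q)$. For a point $P$ of $\PG(2,q)$ put $L_P=P\cdot X$. We identify the lines $\ell$ of $\PG(2,q)$ with the rational points of the $X$-plane, so that $P\in\ell$ means $L_P(\ell)=0$.

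Write $m_\ell(F)$ for the multiplicity of a form $F$ at $\ell$. It extends to a valuation on quotients of forms, and to polynomials in $T$ by taking the minimum over the coefficients. We use the following standard facts over $K$ (see \cite[Chapter 5]{Ful} and \cite[Section III.5]{Har}).
\begin{itemize}
\item[(C1)] If $F$ and $G$ are coprime, then $\sum_\ell m_\ell(F)m_\ell(G)\le\deg F\deg G$.
\item[(C2)] If $F$ is squarefree of degree $d$, then $\sum_\ell m_\ell(F)(m_\ell(F)-1)\le d(d-1)$.
\item[(C3)] Every global section of $\mathcal O(j)$ on a plane curve is the restriction of a form of degree $j$.
\end{itemize}
For a nonzero form $F$ put
$$\Delta(F)=(q+1)\deg F-\sum_\ell m_\ell(F).$$
This is additive on products, and it is nonnegative. Indeed, it is zero for a rational line. For any other irreducible $F$, apply (C1) to the $q+1$ rational lines through a rational point.

Let $Y=X\times X^q$ be the vector product. The common zeros of its three components are the rational points, so these components have no common factor. A change of coordinates over $\gf(q)$ transforms $Y$ linearly. Taking $\ell=(0,0,1)$ shows that $m_\ell(Y\cdot T)=1$. On the line $L_P=0$ we have $Y=\eta_PP$, where $\eta_P$ is a binary form of degree $q+1$ with a simple zero at every rational point.

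For a set $S$ of $w$ points put $k_\ell=|\ell\cap S|$ and $\Pi=\prod_{P\in S}L_P$. A line is a \emph{secant} if $k_\ell>0$ and \emph{external} otherwise. The set of external lines is denoted by $\cE$.

\begin{lemma}\label{lem-converse}
Let $g$ be a form of degree $w-1-(\delta-1)(q+1)$. Suppose that for every $P\in S$ there is a constant $c_P$ with $g\,\eta_P^{\delta-1}=c_P\,\Pi/L_P$ on the line $L_P=0$. Then $(c_P)$, extended by zero, satisfies (\ref{eq-check}).
\end{lemma}

\begin{proof}
Let $\phi(Z)$ be a form of degree $\delta-1$. The form $g\,\phi(Y)-\sum_Pc_P\phi(P)\Pi/L_P$ has degree $w-1$ and vanishes on all $w$ lines $L_P=0$, so it is zero. By linearity this also holds when $\phi$ has coefficients in $K(X)$. Taking $\phi=(Z\cdot X)\psi$ and $\phi=(Z\cdot X^q)\psi$ gives $\sum_Pc_P\psi(P)=0$ and $\sum_Pc_P\psi(P)L_P^{q-1}=0$. Evaluating the second identity at $\ell$ and subtracting gives (\ref{eq-check}).
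\end{proof}

\section{A general construction of two curves from a codeword}\label{sec-curves}

In this section $\delta\ge3$, and $(c_P)$ is a nonzero codeword of $\cL(q,3,\delta)$ with support $S$ and weight $w$. Put $t=w-1-(\delta-1)(q+1)$.

\begin{lemma}\label{lem-first}
There is a form $g$ of degree $t$, divisible by no $L_P$ with $P\in S$, such that $u=g/\Pi$ satisfies
\begin{equation}\label{eq-u}
\sum_{P\in S}\frac{c_P(P\cdot T)^{\delta-1}}{L_P}=u\,(Y\cdot T)^{\delta-1}.
\end{equation}
Every secant $\ell$ has $m_\ell(g)=k_\ell-\delta$. Every irreducible factor $\Gamma$ of $g$ satisfies $\sum_{\ell\ni P}m_\ell(\Gamma)=\deg\Gamma$ for all $P\in S$.
\end{lemma}

\begin{proof}
Let $\psi$ be a form of degree $\delta-2$. Adding (\ref{eq-check}) over the lines through a point gives $\sum_Pc_P\psi(P)=0$. The form $\sum_Pc_P\psi(P)L_P^{q-1}$ then vanishes at every rational point. Its degree is less than $q+1$, so it is zero.

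Consider the functional $\phi\mapsto\sum_Pc_P\phi(P)/L_P$ on the forms $\phi(Z)$ of degree $\delta-1$ over $K(X)$. By the two identities above, it vanishes on the multiples of $Z\cdot X$ and of $Z\cdot X^q$. These two linear forms generate the ideal of the point $Y$. Hence the functional equals $\phi\mapsto u\,\phi(Y)$ for some $u\in K(X)$, which gives (\ref{eq-u}). Since $\Pi uY_i^{\delta-1}$ is a polynomial for $i=1,2,3$, so is $g=\Pi u$. It is homogeneous of degree $t$. The left side of (\ref{eq-u}) has a pole along $L_P=0$, so $L_P\nmid g$.

That side has order at least $-1$ at a secant $\ell$, whence $m_\ell(g)\ge k_\ell-\delta$. For $P\in S$ we have $\sum_{\ell\ni P}(k_\ell-\delta)=t$, while (C1) gives $\sum_{\ell\ni P}m_\ell(\Gamma)\le\deg\Gamma$ for each factor $\Gamma$. Therefore all these inequalities are equalities.
\end{proof}

Let $\partial u$ denote the coefficient of $z^{s+1}$ in the power series $u(X+zT)$.

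\begin{lemma}\label{lem-second}
Suppose that $r<q$. There is a nonzero form $\tilde g$ of degree $(s+2)(w-1)-r(q+1)$ such that $v=\tilde g/\Pi^{s+2}$ satisfies
\begin{equation}\label{eq-v}
\sum_{P\in S}\frac{c_P(P\cdot T)^{r}}{L_P^{s+2}}=v\,(Y\cdot T)^{r}
\qquad\text{and}\qquad
v\,(Y\cdot T)^{s+1}=(-1)^{s+1}\partial u .
\end{equation}
Every secant $\ell$ has $m_\ell(\tilde g)\ge(s+2)k_\ell-(r+s+2)$. If $\Gamma$ is irreducible and $\Gamma^e$ divides $g$ with $e>s+1$, then $\Gamma^{e-s-1}$ divides $\tilde g$.
\end{lemma}

\begin{proof}
Replace $X$ by $X+zT$ in (\ref{eq-u}). The determinant $Y\cdot T=\det(X,X^q,T)$ does not change modulo $z^q$. Let $\Psi$ be the sum in (\ref{eq-v}). The coefficients of $z^{s+1}$ give
$$\Psi=(-1)^{s+1}\,\partial u\,(Y\cdot T)^{\delta-1}.$$
As a polynomial in $T$, $\Psi$ is the $r$-th power of a linear form over the algebraic closure of $K(X)$, and it is divisible by $Y\cdot T$. So $\Psi=v(Y\cdot T)^r$ for some $v\in K(X)$, and (\ref{eq-v}) follows. As in Lemma \ref{lem-first}, $\Pi^{s+2}v$ is a nonzero form of the stated degree.

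The bound at a secant follows from $m_\ell(\Psi)\ge-(s+2)$. Finally, $\partial$ lowers the order of vanishing along $\Gamma$ by at most $s+1$, and $\Gamma$ divides neither $\Pi$ nor $Y\cdot T$.
\end{proof}

The characteristic enters through the following congruence.

\begin{lemma}\label{lem-cong}
Suppose that $\sum_Pc_P(P\cdot T)^a/L_P^b=f\,(Y\cdot T)^a$ with $1\le a,b\le q-1$. If $\ell$ is external, then $m_\ell(f)+a+b$ is divisible by the smallest power of $p$ exceeding $a$.
\end{lemma}

\begin{proof}
Write $f(X+zX^q)=\sum_kf_kz^k$. This substitution multiplies $L_P$ by $1+zL_P^{q-1}$ and does not change $Y$ modulo $z^q$. For $1\le k\le a$ we obtain
$$f_k\,(Y\cdot T)^a=\binom{-b}{k}\sum_Pc_P(P\cdot T)^aL_P^{k(q-1)-b}.$$
The right side is a polynomial, and therefore so is $f_k$. Its degree $k(q-1)-b-a(q+1)$ is negative, so $f_k=0$.

Take $\ell=(0,0,1)$, and let $\mu=m_\ell(f)$ and $e=\deg f=-b-a(q+1)$. The function $f$ is regular at $\ell$. Its part of lowest degree in $X_1,X_2$ is $F(X_1,X_2)X_3^{e-\mu}$, where $F$ is a nonzero form of degree $\mu$. The substitution multiplies this lowest part by $(1+zX_3^{q-1})^{e-\mu}$. Hence $(1+z)^{e-\mu}\equiv1\pmod{z^{a+1}}$ in characteristic $p$. This means that $e-\mu$ is divisible by the smallest power of $p$ exceeding $a$. That power divides $q$, and $e\equiv-(a+b)\pmod q$.
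\end{proof}

Write $g=\prod_i\Gamma_i^{e_i}$ with distinct irreducible $\Gamma_i$, up to a constant. For $\ell\in\cE$ define
$$x_\ell=m_\ell(g)+\delta,\qquad y_\ell=m_\ell(\tilde g)+r+s+2,\qquad \mu_\ell=\sum_im_\ell(\Gamma_i),$$
where $y_\ell$ is defined only if $r<q$.

\begin{lemma}\label{lem-xy}
Let $\ell\in\cE$. Then $x_\ell$ is a positive multiple of $r$. If $r<q$, then $y_\ell$ is a multiple of $pr$ and $y_\ell\ge x_\ell$, with strict inequality when $\mu_\ell\le1$.
\end{lemma}

\begin{proof}
The divisibility statements follow from Lemma \ref{lem-cong} applied to (\ref{eq-u}) and (\ref{eq-v}). Let $j=m_\ell(u)=x_\ell-\delta$. Then $m_\ell(\partial u)\ge j-s-1$, so $m_\ell(v)\ge j-2(s+1)$ by (\ref{eq-v}). Since $r+s+2=\delta+2(s+1)$, this says $y_\ell\ge x_\ell$.

If $\mu_\ell\le1$, the lowest part of $u$ at $\ell$ is a constant times the $j$-th power of a linear form. The part of degree $j-s-1$ of $\partial u$ then has the factor $\binom j{s+1}$. As $j\equiv s\pmod r$ and $s+1<r$, this binomial coefficient vanishes modulo $p$ by Lucas' theorem. Hence the inequality is strict.
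\end{proof}

\section{The minimum distance of the lifted codes}\label{sec-min}

\subsection{Three inequalities}

We keep the notation of Section \ref{sec-curves} and put
$$N=\delta q+1-w,\qquad \Delta_i=\Delta(\Gamma_i),\qquad \Delta=\sum_i\Delta_i.$$
We will use $\sum_\ell1=q^2+q+1$ and $\sum_\ell k_\ell=w(q+1)$.

\begin{lemma}\label{lem-linear}
We have
\begin{equation}\label{eq-A}
\sum_{\ell\in\cE}x_\ell\le q(q+1-\delta),
\end{equation}
and, if $r<q$,
\begin{equation}\label{eq-B}
\sum_{\ell\in\cE}(y_\ell-x_\ell)\le(s+1)(q^2-q+\Delta).
\end{equation}
\end{lemma}

\begin{proof}
Summing the multiplicities given by Lemmas \ref{lem-first} and \ref{lem-second} over all $\ell$ yields
$$\Delta(g)=q^2-(\delta-1)q-\sum_{\ell\in\cE}x_\ell,\qquad
\Delta(\tilde g)\le(s+2)q^2-rq-\sum_{\ell\in\cE}y_\ell .$$
Since $\Delta(g)\ge0$, we get (\ref{eq-A}). The last statement of Lemma \ref{lem-second} gives
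$$\Delta(\tilde g)\ge\sum_i(e_i-s-1)\Delta_i=\Delta(g)-(s+1)\Delta,$$
and (\ref{eq-B}) follows.
\end{proof}

Let $\rho(x)=x/(x-\delta+1)$. This function is convex and decreasing for $x\ge\delta$.

\begin{lemma}\label{lem-quadratic}
We have
\begin{equation}\label{eq-C}
Nq+\Delta\le\sum_{\ell\in\cE,\ \mu_\ell\le1}\rho(x_\ell).
\end{equation}
\end{lemma}

\begin{proof}
Fix a factor $\Gamma=\Gamma_i$, with degree $d$ and multiplicity $e$. Let $A$ and $B$ be the sums of $m_\ell(\Gamma)$ over the secants and over the external lines, respectively. Put $a_i=A-d$, so that $qd=a_i+B+\Delta_i$. Applying (C1) to $\Gamma$ and $g/\Gamma^e$, and (C2) to $\Gamma$, gives
$$\sum_\ell m_\ell(\Gamma)\,(m_\ell(g)-e)\le d(t-ed)+ed(d-1)=d(t-e).$$
By Lemma \ref{lem-first} we have $\sum_\ell m_\ell(\Gamma)k_\ell=wd$. So the left side equals
$$wd-(\delta+e)A+\sum_{\ell\in\cE}m_\ell(\Gamma)(x_\ell-\delta-e).$$
Since $w-t=(\delta-1)q+\delta$, it follows that
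$$(\delta+e)a_i\ge(\delta-1)qd+\sum_{\ell\in\cE}m_\ell(\Gamma)(x_\ell-\delta-e).$$
Substituting $qd=a_i+B+\Delta_i$, we obtain
\begin{equation}\label{eq-ai}
(e_i+1)a_i\ge(\delta-1)\Delta_i+\sum_{\ell\in\cE}m_\ell(\Gamma_i)(x_\ell-e_i-1).
\end{equation}
On the other hand,
$$\sum_ie_ia_i=\sum_{\ell\notin\cE}(k_\ell-\delta)-t=\delta|\cE|-Nq.$$
Multiply (\ref{eq-ai}) by $e_i/(e_i+1)$ and sum over $i$. Since $\delta\ge3$, we have $(\delta-1)e_i/(e_i+1)\ge1$. Hence $Nq+\Delta\le\sum_{\ell\in\cE}\omega_\ell$, where
$$\omega_\ell=\delta-\sum_im_\ell(\Gamma_i)\frac{e_i}{e_i+1}(x_\ell-e_i-1).$$
Recall that $\sum_ie_im_\ell(\Gamma_i)=x_\ell-\delta$. If $\mu_\ell\le1$, this gives
$$\omega_\ell=\delta-\frac{(\delta-1)(x_\ell-\delta)}{x_\ell-\delta+1}=\rho(x_\ell).$$
If $\mu_\ell\ge2$, then $x_\ell\ge\delta+2$, and
$$\omega_\ell\le\delta-\tfrac12\bigl(\mu_\ell(x_\ell-1)-(x_\ell-\delta)\bigr)\le\delta-\tfrac12(x_\ell+\delta-2)\le0.\qedhere$$
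\end{proof}

\subsection{Codewords of small weight}

For $\delta=2$, the first part of the next lemma is a construction from \cite{KMM,LSV}.

\begin{lemma}\label{lem-words}
The code $\cL(q,3,\delta)$ has a nonzero codeword of weight at most $\delta q+1-N$ in each of the following cases.
\begin{enumerate}
\item $2\le\delta\le p$ and $N=(q-1)/(p-1)$.
\item $p=2$, $\delta=3$ and $N=q/2-1$.
\item $\PG(2,q)$ has a maximal arc of degree $\delta$, that is, a nonempty set meeting every line in $0$ or $\delta$ points, and $N=q+1-\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first two cases, let $U=\{(0,\xi,\xi^p):\xi\in\gf(q)\}$ and $v_0=(1,0,0)$. Choose $v_1\notin U$ with first coordinate $0$. Let $V$ be the $\gf(p)$-span of $U$, $v_0$ and $v_1$, which has dimension $h+2$. Define
$$F(\alpha_0v_0+\alpha_1v_1+U)=\prod_{i=\delta-1}^{p-1}(\alpha_1-i\alpha_0),\qquad
c_P=\sum_{\mu\in\gf(q)^*,\ \mu P\in V}F(\mu P)\,\mu^{\delta-2}.$$
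For a form $\psi$ of degree $\delta-2$, the function $F\psi$ is a form of degree $p-1$ in the $\gf(p)$-coordinates of $V$. It therefore sums to zero over every $\gf(p)$-subspace of $V$ of dimension at least $2$. The subspace of $\gf(q)^3$ belonging to a line meets $V$ in such a subspace, so (\ref{eq-check}) holds. For the same reason, $c_P=0$ if $V\cap\gf(q)P$ has dimension at least $2$.

Let $\ell_\infty$ be the line on which the first coordinate vanishes. Outside $\ell_\infty$, the support consists of the $(\delta-1)q$ points of the cosets $v_0+iv_1+U$ with $0\le i\le\delta-2$. It remains to find $N$ zeros on $\ell_\infty$.

1. Here $F$ vanishes on $U$. So $c_P=0$ at each of the $(q-1)/(p-1)$ points represented by vectors of $U$.

2. The subspace spanned by $U$ and $v_1$ has $2q-1$ nonzero vectors, and it meets each of the $q+1$ points of $\ell_\infty$ in dimension $1$ or $2$. So dimension $2$ occurs $q/2-1$ times.

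3. A maximal arc $S$ has $(\delta-1)q+\delta$ points. On the line $L_P=0$ with $P\in S$, the forms $\Pi/L_P$ and $\eta_P^{\delta-1}$ have the same zeros with the same multiplicities. Their ratio is a nonzero constant in $\gf(q)$, and Lemma \ref{lem-converse} applies with $g=1$.
\end{proof}

\subsection{The main theorem and some special cases}

\begin{theorem}\label{thm-main}
Let $3\le\delta\le q$ and $m\ge3$. Then
$$d(\cL(q,m,\delta))=(\delta q+1-N)\,q^{m-3},$$
where $N$ is a positive integer that does not depend on $m$ and satisfies the following.
\begin{enumerate}
\item $N\le\dfrac{q+1-\delta}{s+1}$.
\item If $\delta\ge p$, then $N\le\dfrac{q-1}{p-1}$.
\item If $\delta\le p$, then $\dfrac{q-1}{p-1}\le N\le\dfrac{q-1}{p-1}+\dfrac{(\delta-2)(q-p)}{(p-1)^3}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem-reduce} we may take $m=3$. The lower bounds on $N$ come from (\ref{eq-old}) and Lemma \ref{lem-words}. For the upper bounds, apply the results above to a codeword of minimum weight.

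1. Since $x_\ell\ge r$, we have $\rho(x_\ell)\le x_\ell/(s+1)$. Now use (\ref{eq-C}) and (\ref{eq-A}).

If $r=q$ or $s\ge p-2$, the first bound already gives $N\le(q-1)/(p-1)$. So assume from now on that $r<q$ and $s\le p-3$.

2. Either $r=p$ and $s=0$, or $r\ge p^2$. In both cases $r\ge p(s+1)$. Let $\ell\in\cE$ have $\mu_\ell\le1$, and write $x_\ell=jr$. Then
$$(s+1)\rho(x_\ell)=\frac{(s+1)jr}{(j-1)r+s+1}\le\frac{jr}{(j-1)p+1}.$$
We claim that $(p-1)(s+1)\rho(x_\ell)\le y_\ell-x_\ell$. If $j\le p-1$, then $y_\ell-x_\ell\ge(p-j)r$ by Lemma \ref{lem-xy}, and
$$(p-j)\bigl((j-1)p+1\bigr)-(p-1)j=p(j-1)(p-j-1)\ge0.$$
If $j\ge p$, then $y_\ell-x_\ell\ge r$ by the same lemma, and $(p-1)j\le(j-1)p+1$. This proves the claim. Since $y_\ell\ge x_\ell$ for all $\ell\in\cE$, inequalities (\ref{eq-C}) and (\ref{eq-B}) give
$$(p-1)(Nq+\Delta)\le q^2-q+\Delta,$$
and so $N\le(q-1)/(p-1)$.

3. Here $r=p$. Let $\tau=(p-1)^{-2}$, and define $\kappa\ge0$ by $\tau+(p-1)\kappa=1/(s+1)$. We claim that
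$$\rho(x_\ell)\le\tau x_\ell+\kappa(y_\ell-x_\ell)\qquad\text{for all }\ell\in\cE.$$
For $x\ge p(p-1)$ we have $\rho(x)\le\tau x$. The inequality $\rho(x)\le\tau x+\kappa(p^2-x)$ therefore holds at $x=p(p-1)$, and it is an equality at $x=p$. By convexity it holds between these values. As $y_\ell\ge\max\{x_\ell,p^2\}$, the claim follows. Now (\ref{eq-C}), (\ref{eq-A}) and (\ref{eq-B}) give
$$Nq+\Delta\le\tau q(q+1-\delta)+\kappa(s+1)(q^2-q+\Delta).$$
Since $\kappa(s+1)=(1-\tau(s+1))/(p-1)\le1$ and $s+1=p+1-\delta$, we conclude that
$$N\le\frac{q-1}{p-1}+\tau\left(q+1-\delta-\frac{(p+1-\delta)(q-1)}{p-1}\right)
=\frac{q-1}{p-1}+\tau\,\frac{(\delta-2)(q-p)}{p-1}.\qedhere$$
\end{proof}

\begin{corollary}\label{cor-exact}
Let $3\le\delta\le q$. The integer $N$ of Theorem \ref{thm-main} has the following values.
\begin{enumerate}
\item $N=(q-1)/(p-1)$ if $\delta=p$.
\item $N=p+1$ if $q=p^2$ and $\delta\le p$.
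\item $N=1$ if $\delta>q/p$.
\item $N=q/2-1$ if $p=2$ and $\delta=3$.
\item $N=q+1-\delta$ if $p=2$ and $\delta$ is a power of $2$.
\end{enumerate}
In particular, the minimum distance is known for all $\delta\ge3$ when $q=p$ or $q=p^2$.
\end{corollary}

\begin{proof}
The first value follows from Parts 2 and 3 of Theorem \ref{thm-main}. For the second, the error term in Part 3 is $(\delta-2)p/(p-1)^2<1$. For the third, $r=q$ and Part 1 gives $N\le1$. The last two follow from Part 1 and Lemma \ref{lem-words}, because $\PG(2,2^h)$ has a maximal arc of every degree $2^k$ with $1\le k\le h$ \cite{Den}.
\end{proof}

\begin{example}
The lifted Hamming code $\cL(q,m,3)$ has minimum distance $\frac12(5q+3)q^{m-3}$ for $q=3^h$, and $\frac12(5q+4)q^{m-3}$ for $q=2^h\ge4$. For $q=27$ and $m=3$ the distance is $69$, whereas (\ref{eq-old}) gives only $57\le d\le81$.
\end{example}

Theorem \ref{thm-main} contains the theorem of \cite{BBM} as its extreme case. Let $q$ be odd. A maximal arc of degree $\delta$ with $3\le\delta<q$ has $\delta\mid q$, as is seen by counting from a point outside it. By Lemma \ref{lem-words} it would give $N\ge q+1-q/p$, which exceeds $(q-1)/(p-1)$. Thus Part 2 excludes the arc, and does so with a margin that is linear in $q$.

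\begin{open}
Is $N=(q-1)/(p-1)$ for all $3\le\delta<p$ and all $h$? Determine $N$ for $p<\delta\le q/p$.
\end{open}

\section{The stopping distance in odd characteristic}\label{sec-stop}

In this section $q$ is odd, and $S$ is a set without tangents in $\PG(2,q)$ of size $w=q+2+t$. Such a set need not support a codeword, so Lemma \ref{lem-first} is not available. We construct a substitute for the square of its curve.

For $P\in S$, let $g_P=(\Pi/L_P)/\eta_P$ on the line $L_P=0$. This is a binary form of degree $t$. It vanishes to order exactly $k_\ell-2$ at each rational point $\ell$ of that line, and it has no other zeros.

\begin{lemma}\label{lem-glue}
There is a form $G$ of degree $2t$ which restricts to $g_P^2$ on the line $L_P=0$ for every $P\in S$.
\end{lemma}

\begin{proof}
By (C3), it suffices to extend the forms $g_P^2$ locally at each point $\ell$ where $k=k_\ell\ge2$ of the lines meet.

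Suppose that $\ell\cap S=\{P,Q\}$. Choose coordinates with $L_P=X_1$ and $L_Q=X_2$. Up to a common constant, $\eta_P=X_2X_3^q-X_3X_2^q$ and $\eta_Q=X_3X_1^q-X_1X_3^q$. Hence $g_P(\ell)=-g_Q(\ell)$, which is a form of Segre's lemma of tangents. The two squares agree at $\ell$, so they have a common local extension.

Suppose that $k\ge3$. For $P\in\ell\cap S$ let $M_P$ be the product of the $L_Q$ with $Q\in\ell\cap S$ and $Q\ne P$. On $L_P=0$, the form $M_P$ vanishes at $\ell$ to order $k-1$, and $g_P^2$ vanishes to order $2(k-2)\ge k-1$. So $g_P^2/M_P$ extends to a function $H_P$ that is regular near $\ell$, and $\sum_PH_PM_P$ is a common extension.
\end{proof}

Write $G=G_1G_2^2$ over $K$ with $G_1$ squarefree, and let $\deg G_1=2d$. The restriction of $G_1$ to each line $L_P=0$ with $P\in S$ is a square. Let $2\xi_{P,\ell}$ be its order at $\ell$, and put $\Xi_\ell=\sum_{P\in\ell\cap S}\xi_{P,\ell}$.

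\begin{lemma}\label{lem-local}
Let $\ell$ be a secant, $k=k_\ell$ and $\mu=m_\ell(G_1)$. Then
$$\Xi_\ell^2\le\tfrac32\,k(k-2)\,\mu(\mu-1).$$
\end{lemma}

\begin{proof}
If $\mu=0$, then $\Xi_\ell=0$. Assume that $\mu>0$, so that $k\ge3$, and let $\mu'=m_\ell(G_2)$. On each of the $k$ lines $L_P=0$ through $\ell$, the form $G$ vanishes to order exactly $2(k-2)$. Hence $\mu+2\mu'\le2(k-2)$.

If equality holds, none of the $k$ lines is tangent to $G$ at $\ell$. Then $2\xi_{P,\ell}=\mu$ for all of them, so $\mu\ge2$ and $\Xi_\ell=k\mu/2$. The claim follows from $k\le3(k-2)$ and $\mu\le2(\mu-1)$.

Otherwise all $k$ lines are tangent to $G$, and hence to $G_1G_2$. This forces $\mu+\mu'\ge k$. Therefore
$$\xi_{P,\ell}\le k-2-\mu'\le\nu,\qquad\text{where }\nu=\min\{k,\mu\}-2.$$
We have $k\nu\le(k-2)\mu$ and $\nu\le\mu-1$. So $\Xi_\ell^2\le k^2\nu^2\le k(k-2)\mu(\mu-1)$.
\end{proof}

\begin{theorem}\label{thm-stop}
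Let $q$ be odd. Every set without tangents in $\PG(2,q)$ has at least $\frac65(q+2)$ points. Consequently,
$$\sigma(q,m)\ge\tfrac65(q+2)\,q^{m-3}\qquad\text{for all }m\ge3.$$
\end{theorem}

\begin{proof}
By Lemma \ref{lem-reduce}, only the first statement needs proof.

Suppose first that $d>0$. For each $P\in S$ we have $\sum_{\ell\ni P}\xi_{P,\ell}=d$ and $\sum_{\ell\ni P}(k_\ell-2)=t$. Summing over $P$ gives $\sum_\ell\Xi_\ell=dw$ and $\sum_\ell k_\ell(k_\ell-2)=wt$. By Lemma \ref{lem-local}, the Cauchy-Schwarz inequality and (C2),
$$d^2w^2\le\tfrac32\,wt\sum_\ell m_\ell(G_1)(m_\ell(G_1)-1)\le\tfrac32\,wt\cdot2d(2d-1)<6d^2wt.$$
Hence $w-q-2=t>w/6$, that is, $w>\frac65(q+2)$.

Suppose next that $d=0$. Then $G=g^2$ for a form $g$ of degree $t$, and $g$ restricts to $c_Pg_P$ on $L_P=0$ with $c_P=\pm1$. By Lemma \ref{lem-converse} with $\delta=2$, the signs on every line sum to zero modulo $p$. We finish with the counting argument of \cite{BI}. Let $w_+$ and $w_-$ be the numbers of points of each sign. A line through a positive point contains either a negative point or at least $p-1\ge2$ further positive points, and the same holds with the signs exchanged. If only one sign occurs, then $w\ge2q+3$. Otherwise
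$$q+1\le w_-+\tfrac12(w_+-1)\qquad\text{and}\qquad q+1\le w_++\tfrac12(w_--1).$$
Adding these gives $w\ge(4q+6)/3$, which is at least $\frac65(q+2)$ because $q\ge3$.
\end{proof}

\begin{example}
For $q=81$, Theorem \ref{thm-stop} gives $\sigma(81,3)\ge100$, whereas the bound of \cite{BSW} gives $87$. So the iterative decoder for the cyclic code of length $6643$ corrects every pattern of $99$ erasures.
\end{example}

For $q=3^h$, Lemma \ref{lem-words} with $\delta=2$ gives $\sigma(q,3)\le\frac32(q+1)$. Hence the constant $\frac65$ cannot be replaced by any number larger than $\frac32$.

\begin{open}
Is $\sigma(q,3)\ge\frac32(q+1)$ for every odd $q$?
\end{open}

\section{Summary and concluding remarks}\label{sec-end}

This paper has two main results on the constacyclic codes $\cL(q,m,\delta)$. Theorem \ref{thm-main} shows that for every $\delta\ge3$ their minimum distance is $(\delta-O(1/p))q^{m-2}$. In large characteristic, passing from a projective Reed-Muller code to its lift therefore costs very little distance. The theorem gives the exact distance in the cases of Corollary \ref{cor-exact}, and it strengthens the nonexistence theorem for maximal arcs. Theorem \ref{thm-stop} shows that for odd $q$ the stopping distance of the cyclic code $\cL(q,m,2)$ exceeds the elementary counting bound by a constant factor.

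Neither question is settled completely. For $3\le\delta<p$ and $h\ge3$, the error term in Theorem \ref{thm-main} remains. For $p<\delta\le q/p$ we have only a lower bound on the distance, apart from the stated cases in characteristic $2$. The best constant in Theorem \ref{thm-stop} lies between $\frac65$ and $\frac32$, and we have not determined it.

\end{document}
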